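\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\ac}{ac}

\title{Range of Independent Set Counts in Near-Trees and Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $i(G)$ be the number of independent sets of a graph $G$, that is, the number of cliques of its complement. Linek asked in 1989 whether every large integer equals $i(T)$ for some tree $T$. We prove that this is true up to a vanishing proportion of the edges, by establishing a sharp threshold. Trees on at most $n$ vertices with up to $(1+\eps)n/\log n$ added edges attain every value from $2$ to $2^{n-o(n)}$, while $(1-\eps)n/\log n$ added edges give only an exponentially small proportion of these values. We also show that the smallest topology with exactly $N$ open sets has $(1+o(1))\log N$ points.
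\end{abstract}

\section{Introduction}

Every counting problem for graphs has an inverse, which asks for the integers that occur as answers and for the simplest graphs that produce them. We study this inverse problem for the number $i(G)$ of independent sets of a graph $G$, the empty set included. Since $i(G)$ is the number of cliques in the complement of $G$, all our statements can equally be read as statements about clique counts. Logarithms are in base $2$.

When only the number of vertices is restricted, almost the whole conceivable range is attained on the logarithmic scale. Let $\Gamma(n)$ be the set of values of $i(G)$ over all $n$-vertex graphs. Erd\H{o}s and Ern\'e~\cite{EE} proved that $\Gamma(n)$ contains every integer between $n+1$ and $2^{n-6n^{5/6}}$, and that $|\Gamma(n)|=o(2^n)$. The lower bound on $|\Gamma(n)|$ was improved by Kov\'acs and Nagy~\cite{KN}, and then by Neve, Pokrovskiy and Shapiro~\cite{NPS}, who obtained $|\Gamma(n)|\ge 2^{n-O(\log^3 n)}$.

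Much less is known when the graph is required to be sparse. Linek~\cite{Linek} showed that every positive integer is the number of independent sets of a bipartite graph, and asked whether trees miss infinitely many integers. They are conjectured not to. Chan, Heilman and Panova~\cite{CHP} recently checked that trees attain every integer from $88014$ to $3\cdot 10^7$. They proved that the set of values attained by trees has lower growth exponent at least $0.1966$, and that connected planar graphs attain almost all integers. They also found the following transition in terms of the number of edges. Its second half rests on Shkredov's work on Zaremba's conjecture.

\begin{theorem}[\cite{CHP}]\label{thm:CHP}
For every $d<1$, the values of $i(G)$ on graphs with $|E(G)|<d\,|V(G)|$ have density zero. There is a constant $D$ such that graphs with $|E(G)|<D\,|V(G)|$ attain every positive integer.
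\end{theorem}

In this paper, we determine how far from a tree one has to go before a range of the size found by Erd\H{o}s and Ern\'e appears. The \emph{excess} of a connected graph $G$ is $|E(G)|-|V(G)|+1$, the number of edges outside a spanning tree. Let $\Gamma(n,k)$ be the set of values of $i(G)$ over connected graphs with at most $n$ vertices and excess at most $k$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $\delta>0$ such that the following hold for sufficiently large $n$.
\begin{enumerate}
\item If $k\ge(1+\eps)n/\log n$, then $\Gamma(n,k)$ contains every integer from $2$ to $2^{n-n^{1-\delta}}$.
\item If $k\le(1-\eps)n/\log n$, then $|\Gamma(n,k)|\le 2^{(1-\delta)n}$.
\end{enumerate}
\end{theorem}

The construction behind the first part gives an asymptotic form of Linek's conjecture.

\begin{corollary}\label{cor:linek}
For every $\eps>0$, every sufficiently large integer is the number of independent sets of a connected graph that has, for some $n$, exactly $n$ vertices and at most $n+(1+\eps)n/\log n$ edges.
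\end{corollary}

In particular, for every $d>1$, connected graphs with $|E(G)|<d\,|V(G)|$ miss only finitely many integers. Hence the transition in Theorem~\ref{thm:CHP} takes place exactly at $d=1$, the edge density of trees. The proof is elementary and does not use continued fractions.

Our second result concerns comparability graphs, whose independent sets are the antichains of a poset. The antichains correspond to the down-sets, and these form a topology. The possible numbers of open sets in a finite topology have been studied since the work of Stanley~\cite{Stanley} and Ern\'e~\cite{Erne}. Let $\mu(N)$ be the least number of points in a topological space with exactly $N$ open sets. Clearly $\mu(N)\ge\log N$. The best upper bound that we know of is $\mu(N)\le\frac43\log N+2$, due to Ragnarsson and Tenner~\cite{RT}. We show that the trivial lower bound is asymptotically correct.

\begin{theorem}\label{thm:top}
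We have $\mu(N)=\log N+O\bigl(\sqrt{\log N}\,\log\log N\bigr)$.
\end{theorem}

\section{Notation and Outline of Proof}

We write $[n]=\{1,\dots,n\}$, and $v_2(x)$ is the exponent of $2$ in an integer $x$, with $v_2(0)=\infty$. For $S\subseteq V(H)$, the graph $H-S$ is obtained by deleting $S$. Suppose that $G$ is obtained from $H$ by adding a clique $W$, and let $S_w$ be the set of neighbours of $w\in W$ in $H$. An independent set contains at most one vertex of $W$, so
\begin{equation}\label{eq:clique}
i(G)=i(H)+\sum_{w\in W}i(H-S_w).
\end{equation}

A \emph{frame} is a bipartite graph $H$ with parts $X(H)$ and $Y(H)$, whose vertices are called \emph{points} and \emph{centres} respectively, such that every point has a neighbour and every centre is adjacent to a point of degree one. Points of degree one are called \emph{leaves}. We write $\ell(y)$ for the number of leaves adjacent to a centre $y$. For $U\subseteq Y(H)$, let $\ell(U)=\sum_{y\in U}\ell(y)$, and let $f(U)$ be the number of points all of whose neighbours lie in $U$. Finally, put $\sigma(H)=\sum_{y\in Y(H)}2^{-\ell(y)}$. A star with $j\ge1$ leaves is a frame with one centre and $2^j+1$ independent sets. Frames are closed under disjoint unions and under adding a point with a non-empty neighbourhood.

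Let $N$ be the desired count and $m=\lfloor\log N\rfloor$. We fix the binary digits of $N$ starting from the least significant one. Adding a point with neighbourhood $S$ to a frame increases the count by an odd multiple of $2^{f(S)}$. Using a few large stars, we can choose this power of two with only $O(\log m)$ edges. To choose the odd factor, we join the point to a frame called a \emph{library}, in which each edge sets almost $\log m$ further digits. Libraries are built in Section~\ref{sec:library}. One library is shared by all the added points, and this settles all but $m^{1-\Omega(1)}$ digits. The remaining digits are settled by a small clique, whose vertices use a sequence of smaller and smaller libraries. This is done in Section~\ref{sec:main}. Theorem~\ref{thm:top} is proved in Section~\ref{sec:top} by a greedy argument that runs from the most significant digit instead.

Controlling digits modulo increasing powers of two, while tolerating errors in the higher digits, is the strategy of~\cite{NPS}. The sum in Lemma~\ref{lem:frame} is a case of the summation trick of~\cite{KN}. Sharing one library to save a logarithmic factor is in the spirit of Lupanov's method of circuit synthesis~\cite{Lupanov}.

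\section{Constructing the Libraries}\label{sec:library}

\begin{lemma}\label{lem:frame}
Let $H$ be a frame and let $S\subseteq Y(H)$.
\begin{enumerate}
\item We have $i(H-S)=\sum_{S\subseteq U\subseteq Y(H)}2^{f(U)}$ and $v_2\bigl(i(H-S)\bigr)=f(S)$. In particular, $i(H)$ is odd.
\item We have $i(H)\le e^{\sigma(H)}\,2^{|X(H)|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are exactly $2^{f(U)}$ independent sets whose set of centres is $Y(H)\setminus U$, which gives the sum. For $U\supseteq S$ we have
\begin{equation}\label{eq:growth}
f(U)\ge f(S)+\ell(U\setminus S).
\end{equation}
Every centre has a leaf, so all terms with $U\neq S$ are divisible by $2^{f(S)+1}$. As $f(\emptyset)=0$, the first part follows. For the second, note that $f(U)\le|X(H)|-\ell(Y(H)\setminus U)$. Summing over $U$ gives $i(H)\le2^{|X(H)|}\prod_y(1+2^{-\ell(y)})$.
\end{proof}

\begin{lemma}\label{lem:library}
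Let $\lambda,\kappa,p$ be positive integers with $2^\kappa\lambda\le2^p$, and put $g=\lceil\lambda/\kappa\rceil$. There is a frame $L$ with the following properties.
\begin{enumerate}
\item $L$ has $O(2^\kappa\lambda p)$ vertices and edges, and $\sigma(L)\le4$.
\item For every odd integer $u$ there is a set $T$ of $g$ centres such that
\[
i(L-T)\equiv2^{pg}u\pmod{2^{pg+\lambda+1}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\in[\lambda]$ take a centre $y_j$ with $\min(j,p)$ leaves. For $0\le q\le\log\lambda$ take a centre $z_q$ with $2^q$ leaves. Let $R_j$ consist of $y_j$ and those $z_q$ for which $2^q$ occurs in the binary expansion of $j-\min(j,p)$. Thus $\ell(R_j)=j$, and $y_j$ lies in no other set $R_{j'}$.

Partition $[\lambda]$ into intervals $I_1,\dots,I_g$ of size at most $\kappa$. For every $a\in[g]$ and every $D\subseteq I_a$, take a centre $b_{a,D}$ with $p$ leaves. For every $j\in D$, add a point with neighbourhood $\{b_{a,D}\}\cup R_j$, which we call a \emph{connector}. This completes the construction of $L$.

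There are at most $2^\kappa\lambda$ centres $b_{a,D}$ and at most $2^\kappa\lambda$ connectors, and each connector has degree at most $p+2$. The centres $z_q$ have at most $2\lambda$ leaves in total. This gives the bound on the size of $L$. The centres $b_{a,D}$ and the centres $y_j$ with $j\ge p$ together contribute at most $(2^\kappa\lambda+\lambda)2^{-p}\le2$ to $\sigma(L)$. The other $y_j$ contribute at most $1$, as do the $z_q$. This proves the first part.

For $D\subseteq[\lambda]$, let $T_D=\{b_{a,D\cap I_a}:a\in[g]\}$. Every connector has a neighbour $y_j$, so $f(T_D)=pg$. By Lemma~\ref{lem:frame}, $i(L-T_D)=2^{pg}u_D$ for an odd integer $u_D$. We will show that
\begin{equation}\label{eq:digit}
v_2(u_D-u_{D'})=\min(D\triangle D')\qquad\text{whenever }D\ne D'.
\end{equation}
The $2^\lambda$ numbers $u_D$ are then distinct modulo $2^{\lambda+1}$. Hence they cover all odd residues, which proves the second part.

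Suppose first that $D\triangle D'\subseteq I_a$ for some $a$, and let $j=\min(D\triangle D')$. Write $T_D=T\cup\{b\}$ and $T_{D'}=T\cup\{b'\}$, where $|T|=g-1$. Sets containing both $b$ and $b'$ occur in the sums for both $i(L-T_D)$ and $i(L-T_{D'})$, so they cancel in the difference. Therefore
\[
i(L-T_D)-i(L-T_{D'})=\sum_{U\supseteq T,\ b,b'\notin U}2^{f(U)+p}\bigl(2^{\alpha(U)}-2^{\alpha'(U)}\bigr),
\]
where $\alpha(U)$ is the number of $j'\in D\cap I_a$ with $R_{j'}\subseteq U$, and $\alpha'(U)$ is defined in the same way from $D'$. A term vanishes unless $R_{j'}\subseteq U$ for some $j'\in D\triangle D'$. In that case
\[
f(U)\ge\ell(U)\ge p(g-1)+j'\ge p(g-1)+j,
\]
and equality throughout forces $U=T\cup R_j$. So every other term is divisible by $2^{pg+j+1}$.

The set $U=T\cup R_j$ contains $R_{j'}$ only for $j'=j$, and it contains no centre of the form $b_{a,\cdot}$. Hence $f(U)$ counts no connector, and $f(U)=p(g-1)+j$. Also $\{\alpha(U),\alpha'(U)\}=\{0,1\}$. Its term is therefore $\pm2^{pg+j}$, and \eqref{eq:digit} holds in this case.

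In general, pass from $D$ to $D'$ by changing one interval at a time. By the case just treated, the successive non-zero differences have distinct $2$-adic valuations, the smallest of which is $\min(D\triangle D')$. This proves~\eqref{eq:digit}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove the following statement, from which the first part of Theorem~\ref{thm:main} and Corollary~\ref{cor:linek} will follow.

\begin{theorem}\label{thm:technical}
Let $r\ge10$ be an integer and let $\eta=1/r$. For every sufficiently large integer $N$, writing $m=\lfloor\log N\rfloor$, there is a connected graph $G$ with $i(G)=N$ that has at most $m+m^{1-2\eta}$ vertices and excess at most $m/\bigl((1-7\eta)\log m\bigr)$.
\end{theorem}

\begin{proof}
Implied constants may depend on $r$, and $\tO(\cdot)$ also hides powers of $\log m$. Set
\begin{gather*}
p=\lceil\log m\rceil,\qquad h=\lfloor(1-3\eta)\log m\rfloor,\qquad\kappa=\lfloor(1-6\eta)\log m\rfloor,\\
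\lambda=\lfloor m/2^h\rfloor-p^2,\qquad M=m-\lceil2\eta\log m\rceil.
\end{gather*}
Then $\lambda=\Theta(m^{3\eta})$, and
\begin{equation}\label{eq:params}
m-\lambda2^h=\Theta(m^{1-3\eta}\log^2m),\qquad m^{2\eta}\,2^M\le N<4m^{2\eta}\,2^M.
\end{equation}
The graph $G$ will consist of a frame with exactly $M$ points together with a small clique.

Let $t=r-3$. Let $L_1$ be given by Lemma~\ref{lem:library} with parameters $(\lambda,\kappa,p)$. For $2\le s\le t$, let $L_s$ be given by the same lemma with parameters $(\lambda_s,1,p)$, where $\lambda_s=\lceil m^{1-(s+2)\eta}\rceil$. For every $s\in[t]$, the frame $L_s$ has $O(m^{1-(s+2)\eta}\log m)$ vertices and edges. Let $c_s$ be the value of $pg$ in Lemma~\ref{lem:library} for $L_s$. Then $c_1=O(m^{3\eta})$, and $c_s=\tO(m^{1-4\eta})$ for $s\ge2$.

For $0\le q<h$, take a star with centre $d_q(0)$ and $\lambda+1$ leaves, and a star with centre $d_q(1)$ and $\lambda+1+\lambda2^q$ leaves. We call these $2h$ centres the \emph{address centres}. For an integer $a=\sum_{q<h}a_q2^q$ with digits $a_q\in\{0,1\}$, let $A_a=\{d_q(a_q):0\le q<h\}$. No set $A_a$ contains another, and $\ell(A_a)=(\lambda+1)h+\lambda a$. Define
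\[
j_a=c_1+(\lambda+1)h+\lambda a\qquad\text{for }0\le a\le2^h.
\]

Let $F$ be the disjoint union of these stars and $L_1,\dots,L_t$. It is a frame with $\lambda2^h+O(m^{1-3\eta}\log m)$ points, and $i(F)$ is odd. Put $N'=N$ if $N$ is odd, and $N'=N-i(F)$ if $N$ is even. In both cases $N'$ is odd. We begin with the lowest digits.

\begin{claim}\label{clm:low}
There is a disjoint union $H_0$ of stars of distinct sizes, with $\tO(m^{1-3\eta})$ vertices, such that $H_0\sqcup F$ has exactly $M-2^h$ points and $v_2\bigl(N'-i(H_0\sqcup F)\bigr)=j_0$.
\end{claim}

\begin{claimproof}
Consider the products $\prod_{j\in D}(2^j+1)$ for $D\subseteq[j_0]$. They are odd, and the difference of the products for $D\ne D'$ has valuation $\min(D\triangle D')$. So they cover all odd residues modulo $2^{j_0+1}$. Choose $D$ with
\[
i(F)\prod_{j\in D}(2^j+1)\equiv N'+2^{j_0}\pmod{2^{j_0+1}},
\]
and take a star with $j$ leaves for each $j\in D$. These stars have at most $j_0^2=\tO(m^{6\eta})=O(m^{1-3\eta})$ points, since $9\eta<1$. Add one more star to bring the number of points, including those of $F$, to $M-2^h$. By~\eqref{eq:params}, it has $\Theta(m^{1-3\eta}\log^2m)$ leaves. This is more than $j_0$, so its number of independent sets is $1$ modulo $2^{j_0+1}$.
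\end{claimproof}

The next claim settles almost all of the digits.

\begin{claim}\label{clm:middle}
We can add points $x_0,\dots,x_{2^h-1}$ to $H_0\sqcup F$, where $x_a$ is adjacent to $A_a$ and to $\lceil\lambda/\kappa\rceil$ centres of $L_1$, so that the resulting frame $H$ satisfies $v_2\bigl(N'-i(H)\bigr)=j_{2^h}$.
\end{claim}

\begin{claimproof}
Let $H'$ be the frame obtained after adding $x_0,\dots,x_{a-1}$. Suppose that $N'-i(H')=2^{j_a}u$ with $u$ odd. For $a=0$ this is Claim~\ref{clm:low}.

Let $T$ be any of the sets given by Lemma~\ref{lem:library} for $L_1$, and put $S=A_a\cup T$. By Lemma~\ref{lem:frame}, exactly $c_1$ points of $L_1$ have all their neighbours in $T$. Each earlier point $x_{a'}$ is adjacent to an address centre outside $A_a$. Hence $f(S)=\ell(A_a)+c_1=j_a$ in $H'$.

Now expand $i(H'-S)$ by Lemma~\ref{lem:frame}. If $U\supseteq S$ contains an address centre outside $A_a$, then $f(U)\ge j_a+\lambda+1$ by~\eqref{eq:growth}. For all other $U$, none of the points $x_{a'}$ is counted by $f(U)$, so the sum over these $U$ factorises. We obtain
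\[
i(H'-S)\equiv2^{\ell(A_a)}\,i(L_1-T)\,Q\pmod{2^{j_a+\lambda+1}},\qquad\text{where }Q=i(H_0)\prod_{s=2}^ti(L_s).
\]
The number $Q$ is odd and does not depend on $T$. By Lemma~\ref{lem:library}, we can therefore choose $T$ so that
\[
i(H'-S)\equiv2^{j_a}(u+2^\lambda)\pmod{2^{j_a+\lambda+1}}.
\]
Add $x_a$ with neighbourhood $S$. By~\eqref{eq:clique}, the count increases by $i(H'-S)$. Its difference from $N'$ then has valuation exactly $j_a+\lambda=j_{a+1}$, and the claim follows by induction.
\end{claimproof}

The frame $H$ is now fixed. It has $M$ points and $\tO(m^{1-3\eta})$ centres. Since $\sigma(H)\le4t+2$, Lemma~\ref{lem:frame} gives $i(H)=O(2^M)$. It remains to attach a clique $W$. At any stage of its construction, define the \emph{remainder} to be
\[
E=N-i(H)-\sum_{w\in W}i(H-S_w).
\]
If $N$ is odd, we start with $W=\emptyset$. If $N$ is even, we start with one vertex $w$, where $S_w$ consists of $V(H_0)$ and all the points $x_a$, so that $H-S_w=F$. In both cases $E=N'-i(H)$, and so
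\[
v_2(E)\ge\lambda2^h=m-\tO(m^{1-3\eta}).
\]

For $s\in[t]$, let $H_s$ be obtained from $H$ by deleting $L_{s+1},\dots,L_t$, and let $M_s$ be its number of points. Thus $H=H_s\sqcup L_{s+1}\sqcup\dots\sqcup L_t$ and $M_t=M$.

\begin{claim}\label{clm:high}
We can add $\tO(m^\eta)$ vertices to $W$, each with $|S_w|=\tO(m^{1-3\eta})$, so that $v_2(E)\ge M_{t-1}$.
\end{claim}

\begin{claimproof}
We work in rounds $s=2,\dots,t$. Round $s$ continues for as long as $j=v_2(E)$ is less than $M_{s-1}$. The valuation will only increase, so we always have $j\ge\lambda2^h>c_s$.

In one step of round $s$, we add a vertex $w$ for which $S_w$ consists of all centres of $H_{s-1}$, any $M_{s-1}+c_s-j$ points of $H_{s-1}$, and a set $T$ of centres of $L_s$. What remains of $H_{s-1}$ is a set of $j-c_s$ isolated vertices. Hence
\[
i(H-S_w)=2^{j-c_s}\,i(L_s-T)\prod_{s'=s+1}^ti(L_{s'}).
\]
The last product is odd. By Lemma~\ref{lem:library}, we can choose $T$ so that $i(H-S_w)\equiv E$ modulo $2^{j+\lambda_s+1}$. The step then increases $v_2(E)$ by more than $\lambda_s$.

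At the start of round $s$, the quantity $M_{s-1}-v_2(E)$ is at most $\tO(m^{1-(s+1)\eta})$. For $s=2$, this follows from $v_2(E)\ge\lambda2^h$. For $s>2$, it holds because $v_2(E)\ge M_{s-2}$ and $M_{s-1}-M_{s-2}=|X(L_{s-1})|$. As $\lambda_s\ge m^{1-(s+2)\eta}$, each round has $\tO(m^\eta)$ steps. The same estimate, with the bounds on $c_s$ and on the number of centres of $H$, gives $|S_w|=\tO(m^{1-3\eta})$.
\end{claimproof}

Each term $i(H-S_w)$ is at most $i(H)$, so the count reached so far is $\tO(m^\eta)\,2^M$. By~\eqref{eq:params}, the remainder satisfies $2^M\le E<4m^{2\eta}\,2^M$. It is also divisible by $2^{M_{t-1}}$, where $M-M_{t-1}=|X(L_t)|=\tO(m^\eta)$. Hence $E$ is a sum of $O(m^{2\eta})$ powers $2^j$ with $M_{t-1}\le j\le M$, at least one of which is $2^M$.

For each of these powers, add a vertex $w$ to $W$ for which $S_w$ consists of all centres of $H$ and $M-j$ of its points. Then $i(H-S_w)=2^j$. The remainder is now zero, so by~\eqref{eq:clique} the resulting graph $G$ satisfies $i(G)=N$.

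Some vertex of the clique $W$ is adjacent to every centre, and every point is adjacent to a centre. So $G$ is connected. As $|W|=O(m^{2\eta})$, the number of vertices of $G$ is $M+\tO(m^{1-3\eta})\le m+m^{1-2\eta}$.

Finally, $H$ has fewer than $|V(G)|$ leaves. The excess of $G$ is therefore at most the number of edges of $G$ that do not join a leaf of $H$ to its centre. Such an edge lies in a library, meets $W$, or meets a point $x_a$. There are $\tO(m^{1-3\eta})$ edges of the first kind, and $\tO(m^{2\eta}\cdot m^{1-3\eta}+m^{4\eta})=\tO(m^{1-\eta})$ of the second. The number of edges of the third kind is
\[
2^h\bigl(h+\lceil\lambda/\kappa\rceil\bigr)\le\frac m\kappa+\tO(m^{1-3\eta}).
\]
The total is at most $m/\bigl((1-7\eta)\log m\bigr)$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:linek}]
Choose $r\ge10$ with $(1-7/r)^{-1}\le1+\eps$, and let $\delta\le2/r$. Let $N$ be large, let $m=\lfloor\log N\rfloor$, and let $G$ be given by Theorem~\ref{thm:technical}. Its excess is at most $(1+\eps)m/\log m$. Since $|V(G)|\ge\log i(G)\ge m$ and $x/\log x$ is increasing for $x\ge3$, Corollary~\ref{cor:linek} follows.

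If $N\le2^{n-n^{1-\delta}}$, then $|V(G)|\le m+m^{1-2/r}\le n$, and the excess of $G$ is at most $(1+\eps)n/\log n$. The finitely many smaller values $N\ge2$ are attained by the complete graphs $K_{N-1}$. This proves the first part of Theorem~\ref{thm:main}.

For the second part we use the matching number, as in the upper bound of~\cite{KN}. Let $\beta>0$ be small in terms of $\eps$. We count, up to isomorphism, the graphs $G$ in the definition of $\Gamma(n,k)$ that satisfy $i(G)>2^{(1-\beta)n}$.

Root a spanning tree of such a graph, and suppose that $b$ of its vertices have a child. At least half of these have depths of the same parity. Joining each of them to one of its children gives a matching of size at least $b/2$. Hence $i(G)\le2^n(3/4)^{b/2}$, and so $b\le5\beta n$. The spanning tree is determined by a rooted tree on these $b$ vertices, together with the number of childless vertices attached to each. The number of possible spanning trees is thus at most
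\[
\sum_{b\le5\beta n}4^b\binom{n+b}{b}\le2^{\eps n/4},
\]
provided that $\beta$ is small enough. With $k_0=\lfloor(1-\eps)n/\log n\rfloor$, the remaining edges can be chosen in at most
\[
\sum_{j\le k_0}\binom{n^2}{j}\le\Bigl(\frac{en^2}{k_0}\Bigr)^{k_0}=2^{(1-\eps+o(1))n}
\]
ways. It follows that $|\Gamma(n,k)|\le2^{(1-\beta)n}+2^{(1-\eps/2)n}$. This is at most $2^{(1-\delta)n}$ if $\delta<\min(\beta,\eps/2)$ and $n$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:top}}\label{sec:top}

Let $\ac(P)$ be the number of antichains of a poset $P$. It suffices to construct a poset of the required size with $\ac(P)=N$. We use the standard identities
\[
\ac(P\sqcup Q)=\ac(P)\ac(Q),\qquad\ac(P\oplus Q)=\ac(P)+\ac(Q)-1,
\]
where $P\oplus Q$ places all of $Q$ above all of $P$. In particular, one new element can either double the count or increase it by one. So every integer $q\ge1$ equals $\ac(Q)$ for a poset $Q$ with at most $2\log q$ elements; see also~\cite{RT}. We regard a bipartite graph as a poset by directing all edges from one side to the other. Its antichains are then its independent sets.

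\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $N$ be large, and set
\[
m=\lfloor\log N\rfloor,\quad s=\lceil\sqrt m\,\rceil,\quad p=\lceil\log(6s)\rceil,\quad M=m-2p-1,\quad\tau=M-3sp-s.
\]
Note that $0<\tau<s^2$. Take $3s$ centres $a_j,b_j,b_j'$ for $0\le j<s$, each with $p$ leaves of its own. Add two further ordered sets of vertices $X_1$ and $X_2$, of sizes $\tau$ and $s$. Join $a_j$ to the first $\min(js,\tau)$ vertices of $X_1$, and join both $b_j$ and $b_j'$ to the first $j$ vertices of $X_2$.

The resulting graph $B_0$ has $M$ vertices other than the centres. We will only add edges of the form $a_jb_{j'}$ or $a_jb'_{j'}$, so the graph will stay bipartite. Each centre placed in an independent set excludes its own $p$ leaves, and $(1+2^{-p})^{3s}<2$. Hence $2^M\le i(B_0)<2^{M+1}$.

For $0\le t\le\tau$, put $w_t=2^{M-2p-t}$ and write $t=js+j'$ with $0\le j,j'<s$. We say that the pairs $a_jb_{j'}$ and $a_jb'_{j'}$ have \emph{type} $t$. Adding such a pair as an edge destroys exactly the independent sets containing both of its ends. These ends have $2p+t$ neighbours that are not centres. So $w_t$ of the destroyed sets contain no other centre, and fewer than $2w_t$ sets are destroyed in total, by the estimate just used. Thus, whichever edges have been added before,
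\begin{equation}\label{eq:knob}
\text{adding an edge of type $t$ decreases the count by an amount in }[w_t,2w_t).
\end{equation}

Let $q=\lceil N/i(B_0)\rceil$, so that $q\le2^{2p+2}$, and let $K=\lfloor N/q\rfloor-2w_\tau$. We have
\[
0\le i(B_0)-\frac Nq\le\frac{i(B_0)^2}{N}<2^{2M+2-m}=2w_0,
\]
and so $0\le i(B_0)-K<4w_0$.

We now go through $t=0,1,\dots,\tau$, writing $B$ for the current graph. Suppose that $0\le i(B)-K<4w_t$. While $i(B)-K\ge2w_t$, add an edge of type $t$. By~\eqref{eq:knob}, at most two such edges are needed, and afterwards $0\le i(B)-K<2w_t$. As $2w_t=4w_{t+1}$ for $t<\tau$, the process can continue. The final graph $B$ satisfies $\lfloor N/q\rfloor-2w_\tau\le i(B)<\lfloor N/q\rfloor$. Therefore
\[
0\le N-q\,i(B)\le q(2w_\tau+1)=2^{O(sp)}.
\]

Choose posets $Q_1$ and $Q_2$, each with $O(sp)$ elements, such that $\ac(Q_1)=q$ and $\ac(Q_2)=N-q\,i(B)+1$. The poset $(B\sqcup Q_1)\oplus Q_2$ has exactly $N$ antichains, and it has $M+O(sp)=m+O(\sqrt m\log m)$ elements.
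\end{proof}

\section{Concluding Remarks}

We have shown that every large integer $N$ is the number of independent sets of a connected graph with $(1+o(1))\log N$ vertices and excess at most $(1+o(1))\log N/\log\log N$. By Theorem~\ref{thm:main}, the constant in the second bound cannot be lowered for graphs with so few vertices.

We have not settled Linek's problem itself, which asks for excess zero. The second part of Theorem~\ref{thm:main} is no obstruction to it, since a tree with $N$ independent sets may have as many as about $1.44\log N$ vertices. In our construction, nearly all the information about $N$ is carried by the edges outside a spanning tree. A natural next step is to decide whether excess $o(\log N/\log\log N)$ is enough when the number of vertices is unrestricted. This would require the shape of the tree to carry the information instead.

The graphs of Theorem~\ref{thm:technical} become bipartite once the small clique $W$ is deleted. It would be interesting to know whether they can be made bipartite outright. That would give a common strengthening of the first part of Theorem~\ref{thm:main} and of the estimate $\mu(N)=(1+o(1))\log N$.

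\end{document}
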